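\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\hG}{\widehat G}
\newcommand{\sB}{\mathcal B}
\newcommand{\sE}{\mathcal E}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sU}{\mathcal U}
\newcommand{\sY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
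\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{Rational curves on moduli spaces\\ of principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Batyrev observed that Manin's conjecture for a Fano variety over
$\mathbb F_q(t)$ would be explained if the spaces of rational curves on the
variety had the expected dimension and few components. Lehmann and Tanimoto
[LT] turned this into the \emph{geometric Manin conjecture}. It predicts that,
once the curves in a thin set have been discarded, the number of components in
each sufficiently positive class is a constant. The constant is expected to be
the order of the Brauer group [Ta].

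Moduli spaces of bundles on a curve are natural test cases. For vector bundles
the components of the expected dimension were found by Castravet [Ca] in rank
two and odd degree, and by Mustopa and Teixidor i Bigas [MT] in general. For
other structure groups the results that we know of concern curves of minimal
degree: Choe, Chung and Lee [CCL] treat these for symplectic and orthogonal
bundles, following Sun [Su].

In this paper we establish the prediction for the smooth locus of the moduli
space of $G$-bundles, for every simple, simply connected group $G$. In fact we
list all the covering families of rational curves, in every degree, and identify
the thin set. The answer is simplest for $G_2$, $F_4$ and $E_8$. There the
rational curves of each possible degree through very stable bundles form a single
smooth irreducible family.

We work over $\C$. The statement involves the following objects.

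\smallskip
\noindent (1) A smooth projective curve $C$ of genus $g\ge3$, with canonical bundle
$K$, and a simple, simply connected group $G$, with Lie algebra $\fg$, highest root
$\theta$ and \emph{dual} Coxeter number $h$.

\smallskip
\noindent (2) A connected reductive group $\hG$ with derived group $G$ and connected
centre, the torus $D=\hG/G$, and a $D$-bundle $\xi$ on $C$. The
\emph{determinant} of a $\hG$-bundle $E$ is the induced $D$-bundle, and $\ad E$ is
the associated bundle with fibre $\fg$.

\smallskip
\noindent (3) The stack $\sM$ of $\hG$-bundles on $C$ with determinant $\xi$, and the
moduli space $M$ of those that are \emph{regularly stable}, that is, stable
with only central automorphisms. If $\xi$ is trivial then $M$ is the smooth
locus of the moduli space of semistable $G$-bundles [BH]. If $\hG=GL_n$ it is the
space of stable vector bundles with determinant $\xi$.

\smallskip
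\noindent (4) The \emph{wobbly locus} in $M$. This is the complement of the set of
\emph{very stable} bundles, those for which $\ad E\otimes K$ has no non-zero
nilpotent section.

\smallskip
\noindent (5) The \emph{special} simple roots $\alpha$, those of coefficient $1$ in
$\theta$. Each has a fundamental coweight $\varpi_\alpha^\vee$ and a maximal
parabolic subgroup $P_\alpha$ of $\hG$, of codimension $r_\alpha$, say. The
\emph{degree} of a reduction of a bundle to $P_\alpha$ is the degree of the
associated vector bundle with fibre $\fg/\fp_\alpha$. An integer is
\emph{$\alpha$-admissible} if it is the degree of a reduction of some object of
$\sM$. These integers form a coset of $h\Z$, which is $h\Z$ itself when $\xi$ is
trivial.

\smallskip
A morphism $f:\PP^1\to M$ comes from a bundle on $C\times\PP^1$. The restriction of
this bundle to a general line $\{x\}\times\PP^1$ is given by a dominant coweight
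$\lambda$, the \emph{splitting} of $f$. The class $w$ of $\lambda$ modulo the coroot
lattice is invariant under deformation, and we call it the \emph{type} of $f$. The
\emph{degree} of $f$ is $d=\deg f^*T_M$.

\begin{definition}
An irreducible component of the scheme of non-constant morphisms $\PP^1\to M$
is \emph{covering} if its curves sweep out a dense subset of $M$.
\end{definition}

\begin{theorem}\label{main}
\textup{(1)} Every morphism $\PP^1\to M$ whose image contains a very stable bundle
is free. So a component is either covering, and then generically smooth of
dimension $d+\dim M$, or consists of curves in the wobbly locus.

\textup{(2)} The covering components are exactly the following.
$$
\begin{array}{l|l|l|l}
 & \text{parameters} & \text{general splitting} & \text{degree}\\ \hline
H(c) & c\ge1 & 0 & 2hc\\
R(\alpha,e) & e\ge r_\alpha(g-1),\ e\ \alpha\text{-admissible} & \varpi_\alpha^\vee & 2e\\
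X(\alpha,m) & m\ge2,\ r_\alpha(g-1)\ \alpha\text{-admissible} & m\varpi_\alpha^\vee & 2mr_\alpha(g-1)
\end{array}
$$
Here $\alpha$ runs over the special simple roots.

\textup{(3)} For large $c$ and $e$ the general members of $H(c)$ and $R(\alpha,e)$
are very free.

\textup{(4)} The maximal rationally connected quotient of $H(c)$ is the image of
$\Sym^cC$ in $\Pic^c(C)$. That of $R(\alpha,e)$ and of $X(\alpha,m)$ is the Jacobian
of $C$.
\end{theorem}

Suppose that $r_\alpha(g-1)$ is $\alpha$-admissible, and let $Y_\alpha$ be the space of
very stable bundles in $M$ equipped with a reduction to $P_\alpha$ of that degree. We
shall see that $Y_\alpha$ is irreducible and that $Y_\alpha\to M$ is dominant and
generically finite, of degree at least $2$. So the curves that lie in the
wobbly locus or lift rationally to some $Y_\alpha$ form a thin subset of
$M(\C(t))$. Call them \emph{exceptional}.

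\begin{corollary}\label{manin}
For all large $d$, the components of degree $d$ whose general member is not
exceptional are the $H(c)$ and $R(\alpha,e)$ of that degree. There is at most one of
each type.

If $\xi$ is trivial, then their number is the order of the centre $Z(G)$ when
$2h$ divides $d$, and is zero otherwise.
\end{corollary}

For trivial $\xi$ the Brauer group of $M$ is the character group of $Z(G)$, by
Biswas and Holla [BHo]. So this is the predicted number.

\begin{remark}
The thin set is needed even for exceptional groups. Take $\xi$ trivial. For $E_6$
we have $(r_\alpha,h)=(16,12)$, so the components $X(\alpha,m)$ occur exactly when
$g\equiv1\pmod 3$. For $E_7$ we have $(r_\alpha,h)=(27,18)$, and they occur exactly
when $g$ is odd.
\end{remark}

The heart of the proof is Theorem \ref{crux}. Suppose that the general member of a
covering component has a splitting that is neither zero nor minuscule. Since this
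splitting cannot be deformed away, the parabolic reductions that it induces have
small degree. Since some of the bundles are very stable, these degrees are also
bounded below. The two estimates are compatible only for a special parabolic
subgroup and a single degree.

Two limits should be stated. The conjecture is usually formulated for smooth
projective varieties, whereas the projective moduli space is in general singular. We
consider only curves in its smooth locus. We also do not describe the components that
lie in the wobbly locus, which the conjecture discards.

For $SL_n$ the list in Theorem \ref{main} is already in [Ca] and [MT], and
Castravet found the rationally connected quotients in rank two. The use of the
splitting on the ruled surface $C\times\PP^1$ comes from those papers and from
Brosius [Br]. The description of a bundle by local data at its jumping lines is the
factorization principle of [BFG], and spaces of parabolic extensions are used as in
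Friedman and Morgan [FM]. Grojnowski and Shepherd-Barron [GS] constrain the
degrees of reductions over an elliptic curve by applying Riemann--Roch to ideals of
the nilradical, and we use the same device in Lemma \ref{ideals}.

\section{Bundles on a ruled surface}

Put $S=C\times\PP^1$, with projections $p:S\to C$ and $q:S\to\PP^1$ and fibres
$F_x=p^{-1}(x)$ and $C_t=q^{-1}(t)$. For a bundle $\sE$ on $S$ write
$E_t=\sE|_{C_t}$. Twisting by $q^*\sO(k)$ is denoted by $(k)$.

Fix a maximal torus and a Borel subgroup of $\hG$. For a standard parabolic
subgroup $P$, with Levi subgroup $L$, the symbols $\fp=\fl\oplus\fu$ denote the
corresponding subalgebras of $\fg$, and $\Phi(\fu)$ is the set of roots of $\fu$. The
Killing form identifies $\fg/\fp$ with $\fu^*$.

We use the following known facts.

\smallskip
\noindent (A) The complement of the regularly stable locus in $\sM$ has codimension
at least $2$ ([Fa], Theorem II.6; see also [BH]).

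\smallskip
\noindent (B) The very stable bundles form a dense open substack of $\sM$. This is
because the global nilpotent cone is Lagrangian [La], [Fa], [Gi].

\smallskip
\noindent (C) Bundles on $\PP^1$ are classified by dominant cocharacters $\lambda$. The
adjoint bundle is then $\bigoplus_k\fg_k\otimes\sO(k)$, where $\fg=\bigoplus\fg_k$ is the
grading defined by $\lambda$. Each isomorphism class is a locally closed stratum of the
smooth stack of bundles, with normal space $H^1(\PP^1,\ad)$ [Ra].

\smallskip
\noindent (D) The vector bundle attached to a semistable principal bundle by an
irreducible representation is semistable [RR]. On a curve of positive genus there are
semistable bundles of every topological type, because the other
Harder--Narasimhan strata have positive codimension.

\smallskip
\noindent (E) The scheme $\Hom(\PP^1,M)$ is smooth of dimension $d+\dim M$ at a free
curve, and the evaluation map is smooth along that curve. A general deformation of
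the curve avoids any given closed subset of codimension at least $2$ ([Ko], II.3).

\smallskip
Since the centre of $\hG$ is connected, every coweight lifts to a cocharacter of $\hG$.
For each type $w$ choose one such lift of one coweight of type $w$, taking $0$ when
$w=0$. Let $\eta_w$ be the resulting $D$-bundle on $\PP^1$. The points of the stack
$\sY_w$ of $\hG$-bundles on $\PP^1$ with determinant $\eta_w$ then correspond bijectively to
the dominant coweights of type $w$.

Let $\sB_w$ be the stack of $\hG$-bundles on $S$ with determinant $\xi\boxtimes\eta_w$.
Let $\sB_w^0$ be the open substack where every $E_t$ is regularly stable.

\begin{lemma}\label{dictionary}
The scheme $\Hom(\PP^1,M)$ is the coarse space of $\coprod_w\sB^0_w$, which is a
$Z(G)$-gerbe over it. If $f$ corresponds to $\sE$, then
$$f^*\Omega_M=q_*(\ad\sE\otimes p^*K),\qquad \deg f^*T_M=c_2(\ad\sE).$$
\end{lemma}

\begin{proof}
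The regularly stable locus in $\sM$ is a $Z(G)$-gerbe over $M$. Pull it back by $f$ and
extend its band to the torus $Z(\hG)$. It becomes trivial, by Tsen's theorem. So $f$
comes from a $\hG$-bundle $\sE$ on $S$, unique up to twisting by a $Z(\hG)$-bundle on
$\PP^1$. The determinant of $\sE$ has the form $\xi\boxtimes\eta$, and exactly one twist
makes $\eta$ one of the $\eta_w$. The same construction works \'etale locally in
families.

We have $f^*T_M=R^1q_*\ad\sE$ and $q_*\ad\sE=0$. Duality gives the first formula. The
second follows on comparing
$$\chi(S,\ad\sE)=(1-g)\dim\fg-c_2(\ad\sE)$$
with $\chi(\PP^1,f^*T_M)=d+(g-1)\dim\fg$.
\end{proof}

\begin{proposition}\label{free}
If $f$ is not free, then its image lies in the wobbly locus.
\end{proposition}

\begin{proof}
The bundle $f^*\Omega_M$ has a summand $\sO(a)$ with $a>0$. This gives a section
$\phi$ of $\ad\sE\otimes p^*K(-a)$ whose restriction to every $C_t$ is non-zero. An
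invariant polynomial of degree $k>0$ takes $\phi$ to a section of $p^*K^k(-ak)$, and
every such section vanishes. So $\phi$ is nilpotent.
\end{proof}

Together with (B) and (E), this proves part (1) of Theorem \ref{main}.

Next we need two facts about roots. A positive root $\beta\ne\theta$ has
$\pair{\beta}{\theta^\vee}\in\{0,1\}$, and the value is $1$ exactly when $\theta-\beta$ is a
root. The sum of $\pair{\beta}{\theta^\vee}$ over all positive roots is $2h-2$. So the roots
with value $1$ fall into $h-2$ pairs $\{\beta,\theta-\beta\}$, which we call
\emph{$\theta$-pairs}.

\begin{lemma}\label{pairs}
For every proper standard parabolic subgroup $P$,
$$\sum_{\beta\in\Phi(\fu)}\pair{\beta}{\theta^\vee}\ge h.$$
Equality holds if and only if $P=P_\alpha$ for a special root $\alpha$.
\end{lemma}

\begin{proof}
The set $\Phi(\fu)$ contains $\theta$ and at least one member of each $\theta$-pair. This
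gives the inequality, with equality exactly when $\theta$ is not a root of $[\fu,\fu]$.
The subspace $[\fu,\fu]$ is stable under the Borel subgroup, so it contains the highest
root space unless it is zero. Finally, $\fu$ is abelian exactly when $P=P_\alpha$ with
$\alpha$ special.
\end{proof}

Call a dominant coweight $\lambda$ \emph{balanced} if $\pair{\theta}{\lambda}\le1$. The balanced
coweights are $0$ and the $\varpi_\alpha^\vee$ with $\alpha$ special, and there is one of each
type. By (C) they give the open strata of the stacks $\sY_w$.

\begin{lemma}\label{divisor}
The only stratum of codimension $1$ in $\coprod_w\sY_w$ is the stratum
$\Theta\subset\sY_0$ of $\lambda=\theta^\vee$.
\end{lemma}

\begin{proof}
The codimension is $\sum_{\beta>0}\max(\pair{\beta}{\lambda}-1,0)$, which equals $1$ for
$\theta^\vee$. Suppose that it equals $1$ for $\lambda$. Then $\pair{\theta}{\lambda}=2$, and
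$\pair{\beta}{\lambda}\le1$ for all other roots. So $\lambda$ takes the value $1$ on both members
of every $\theta$-pair. Hence $\lambda-\theta^\vee$ vanishes on all roots that are not
orthogonal to $\theta$. Their root spaces generate $\fg$, so $\lambda=\theta^\vee$.
\end{proof}

We shall construct families by gluing along a divisor, which is justified by [BL].
Recall that the points of a simply connected semisimple group over $\C((z))$, and
over $\C[[z]]$, are generated by the root subgroups.

\begin{lemma}\label{join}
Let $H$ be a connected reductive group whose derived group $H'$ is simply connected.
Two $H$-bundles on $C$ that induce the same $H/H'$-bundle are fibres of a family over
$\mathbb A^1$ in which this $H/H'$-bundle is constant.
\end{lemma}

\begin{proof}
Both bundles are trivial over $\C(C)$, by Steinberg's theorem, and $H\to H/H'$ is
surjective on points over fields and over $\C[[z]]$. So the bundles are isomorphic
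outside a finite set, compatibly with the identification of their $H/H'$-bundles. At each
point of the set they differ by an element of $H'(\C((z)))$. Write this element as a
product of root elements, multiply their parameters by $\tau\in\mathbb A^1$, and glue.
\end{proof}

In particular $\sM$ is irreducible and $M$ is rationally connected.

\section{Curves of parabolic extensions}

In this section $\alpha$ is special, $P=P_\alpha$ and $r=r_\alpha$. The unipotent radical of
$P$ is the vector group $\fu$. It acts trivially on $\fg/\fp$, which is an irreducible
representation of $L$. For an $L$-bundle or $P$-bundle on a curve, $W$ denotes the
associated vector bundle with fibre $\fg/\fp$.

The derived group of $L$ is simply connected, and we fix a character $\psi$ that gives an
isomorphism $L/[L,L]\cong D\times\mathbb G_m$. An $L$-bundle on $C$ then has a class in
$\Pic(C)$, which we also denote by $\psi$. By Lemma \ref{join}, the components of the
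smooth stack of $L$-bundles with determinant $\xi$ are indexed by $\deg\psi\in\Z$.

The topological types of consecutive components differ by $\alpha^\vee$, which is congruent to
$\theta^\vee$ modulo the coroots of $L$. By Lemma \ref{pairs} their values of $\deg W$ differ by
$h$. So the admissible integers do form a coset of $h\Z$. For each admissible $e$ we have a
smooth irreducible stack $\sL_e$ of $L$-bundles with determinant $\xi$ and $\deg W=e$.

Let $\Bun_P^e$ be the corresponding stack of $P$-bundles. It is the vector bundle stack over
$\sL_e$ with fibre $H^1(C,W^*)/H^0(C,W^*)$. So it is smooth and irreducible, and
\begin{equation}\label{dim}
\dim\Bun_P^e=(g-1)\dim\fp+e=\dim\sM+e-r(g-1).
\end{equation}
The morphism $\Bun^e_P\to\sM$ is representable, and it is smooth where $H^1(C,W)=0$.
This holds for every reduction of a very stable bundle, because the dual space
$H^0(C,W^*\otimes K)$ consists of nilpotent Higgs fields. Such a reduction therefore
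has $e\ge r(g-1)$.

The next result is the converse. For $SL_n$ it is due to Hirschowitz [Hi], and
Choe and Hitching [CH] treat Lagrangian subbundles. To cover all types at once we
pass through an elliptic curve.

\begin{proposition}\label{nonspecial}
If $e$ is admissible and $e\ge r(g-1)$, then $H^1(C,W)=0$ for a general point of $\sL_e$.
\end{proposition}

\begin{proof}
It is enough to find one such point. The weights of $\theta^\vee$ on $\fg/\fp$ are all $\le0$
and their sum is $-h$. So a modification of an $L$-bundle at one point, by $\theta^\vee$ with
the appropriate sign, embeds $W$ in a bundle of the same rank and of degree $\deg W+h$.
This preserves the determinant $\xi$ and the vanishing of $H^1$. We may therefore assume
that $e$ is the least admissible integer $\ge r(g-1)$.

Take an elliptic curve $\Gamma$ with distinct points $a_i,b_i$, for $1\le i\le g-1$. Take a
semistable $L$-bundle on $\Gamma$ of the topological type that occurs in $\sL_e$. By (D),
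$W(-\sum a_i)$ is semistable of non-negative slope. The centre of $L$ acts on $\fg/\fp$
through all non-zero scalars, so we can twist $W$ by a general line bundle of degree $0$.
After this $H^1(\Gamma,W(-\sum a_i))=0$.

Identify $a_i$ with $b_i$ to get a nodal curve $\Gamma_0$ of genus $g$. Choose isomorphisms
$l_i$ from the fibre of the $L$-bundle at $b_i$ to its fibre at $a_i$. The map
$$H^0(\Gamma,W)\to\bigoplus_iW_{a_i},\qquad \sigma\mapsto\big(\sigma(a_i)-\epsilon\, l_i\sigma(b_i)\big)_i$$
is surjective for $\epsilon=0$, and so for some $\epsilon\ne0$. Glue by means of $l_i$ times a
central element of $L$ that acts as $\epsilon$. This gives an $L$-bundle on $\Gamma_0$ with
$H^1(\Gamma_0,W)=0$. Bundles on curves are unobstructed, so there is also such a bundle on some
smooth curve of genus $g$.

Now consider the stack of pairs consisting of a smooth curve of genus $g$ and a $\hG$-bundle
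whose determinant has the same degree as $\xi$. It is smooth, and irreducible by Lemma
\ref{join}. By what we have just shown, its general point has a reduction of degree $e$.

A reduction is given by the line subbundle $\det W^*$ of $\bigwedge^r\ad E$. Under
specialization this becomes a subsheaf, whose saturation defines a reduction of degree at
most $e$. So every bundle in $\sM$ has a reduction of some admissible degree $e'\le e$. If the
bundle is very stable, then $H^1(C,W)=0$ and $e'\ge r(g-1)$. Hence $e'=e$.
\end{proof}

Let $m\ge1$, and let $w$ be the type of $\lambda=m\varpi_\alpha^\vee$. We regard $\lambda$ as the central
cocharacter of $L$ with determinant $\eta_w$. Define $\sP(e,m)$ to be the stack of $P$-bundles
on $S$, with determinant $\xi\boxtimes\eta_w$, whose $L$-bundle has splitting $\lambda$ on every
$F_x$ and degree $e$ on $C_t$. The condition on the $F_x$ is open, because
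$H^1(F_x,\fl\otimes\sO)=0$.

Such an $L$-bundle is the twist by $\lambda$ of the pull-back of a point of $\sL_e$. So $\sP(e,m)$
classifies points of $\sL_e$ together with a torsor under $p^*W^*(m)$. Since
$$R\Gamma(S,p^*W^*(m))=R\Gamma(C,W^*)\otimes H^0(\PP^1,\sO(m)),$$
it is a vector bundle stack over $\sL_e$, and so is smooth and irreducible. Restriction to any
$C_t$ is a smooth surjection onto $\Bun_P^e$. Concretely, a general point of $\sP(e,m)$ is a curve
of degree $m$ in a projective space $\PP H^1(C,W^*)$.

\begin{proposition}\label{extensions}
Suppose that $e$ is admissible and $e\ge r(g-1)$.

\textup{(1)} A general point of $\sP(e,m)$ defines a curve in $M$, of degree $2me$ and
splitting $m\varpi_\alpha^\vee$, that passes through a very stable bundle.

\textup{(2)} If $m=1$ or $e=r(g-1)$, these curves are dense in a component of $\Hom(\PP^1,M)$.
\end{proposition}

\begin{proof}
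Restrict to the dense open substack where $H^1(C,W)=0$. There the evaluation
$\sP(e,m)\times\PP^1\to\sM$ is smooth. By (A) and (B) the general curve lies in $M$ and meets the
very stable locus. The bundle $\ad\sE$ has a filtration whose graded pieces are $p^*W^*(m)$, a
pull-back from $C$, and $p^*W(-m)$. Hence $c_2(\ad\sE)=2me$.

Under either hypothesis of (2), all cohomology of $p^*W(-m)$ vanishes. So $\sP(e,m)\to\sB_w$ is
\'etale there.
\end{proof}

These components are $R(\alpha,e)$ when $m=1$ and $X(\alpha,m)$ when $m\ge2$.

\section{Curves with balanced splitting}

Let $\sU_w\subset\sB_w$ be the open substack of bundles whose restriction to a general $F_x$ is
balanced. The finitely many other points $x$ are the \emph{jumps} of the bundle. A jump is
\emph{simple} if the restriction to $F_x$ lies in $\Theta$ and the family of restrictions, as $x$
varies, is transverse to $\Theta$.

\begin{lemma}\label{jumps}
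The stack $\sU_w$ is smooth. A general point of any of its components has no jumps if $w\ne0$, and
has only simple jumps if $w=0$.
\end{lemma}

\begin{proof}
For $\sE$ in $\sU_w$ the sheaf $R^1p_*\ad\sE$ is torsion. So $H^2(S,\ad\sE\otimes p^*N)=0$ for every
line bundle $N$ on $C$. It follows that $\sU_w$ is smooth, and that for each $x$ the restriction
maps to the stacks of bundles on $F_x$ and on $2F_x$ are smooth. The second of these stacks is the stack
of $1$-jets in $\sY_w$.

By Lemma \ref{divisor}, for fixed $x$ it is a condition of codimension at least $2$ to have a jump
at $x$ that is not simple. When $w\ne0$ no jump is simple. Now let $x$ vary in $C$.
\end{proof}

\begin{corollary}\label{minuscule}
A covering component whose general splitting is $\varpi_\alpha^\vee$, with $\alpha$ special, is one of the
$R(\alpha,e)$.
\end{corollary}

\begin{proof}
Its general member has the same splitting on every $F_x$. So the canonical reductions on these lines
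form a $P_\alpha$-bundle on $S$, which is a point of some $\sP(e,1)$. Some $E_t$ is very stable, so
$e\ge r_\alpha(g-1)$.
\end{proof}

Now take $w=0$. Let $\sE$ be a point of $\sU_0$ and put $E=E_\infty$. Away from its jumps $\sE$ is
canonically isomorphic to $p^*E$. At a jump, choose a formal coordinate $z$ on $C$ and a formal
trivialization of $E$. Then $\sE$ gives a $G$-bundle on $\PP^1_{\C[[z]]}$ that is trivial over
$\C((z))$ and is equipped with a trivialization along $\infty$. Call this the \emph{local datum} of the
jump. Conversely, any $E$ in $\sM$ can be glued to any local data at distinct points of $C$.

\begin{lemma}\label{local}
Suppose that $\sE$ and $\sE'$ in $\sU_0$ have the same restriction $E$ to $C_\infty$ and the same jumps, all
simple. Then they are fibres of a family of such bundles over an open subset of $\mathbb A^1$.
\end{lemma}

\begin{proof}
It is enough to join their local data at each jump. Choose a smooth chart $V\to\sY_0$ and a point $v$ of
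$V$ over $\Theta$. Choose local coordinates $y_1,\dots,y_n$ at $v$ such that the complement of the open
stratum is $y_1=0$.

By smoothness, the two bundles on $\PP^1_{\C[[z]]}$ come from arcs $y(z)$ and $y'(z)$ in $V$ centred at $v$.
Both $y_1(z)$ and $y_1'(z)$ have order $1$. The first coordinate of $(1-\tau)y+\tau y'$ is
$a(\tau)z+\cdots$, where $a(0)$ and $a(1)$ are non-zero. Put $A=\C[\tau,a^{-1}]$. We obtain a $G$-bundle
on $\PP^1_{A[[z]]}$. Over $A((z))$ it lies in the open stratum, and so is the pull-back of its
restriction to $\infty$.

That restriction is trivial modulo $z$, and hence trivial over $A[[z]]$. The evaluation map
$G(A[[z]])\to G(\C[[z]])^2$ at $\tau=0,1$ is surjective, since its target is generated by root subgroups.
So we can choose a trivialization along $\infty$ that agrees with the given ones at $\tau=0$ and $\tau=1$.
Gluing to $p^*E$ gives the family.
\end{proof}

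\begin{proposition}\label{hecke}
For each $c\ge1$ the bundles in $\sU_0$ with exactly $c$ jumps, all simple, form a non-empty irreducible
open substack $\sU_0^c$. Its general point defines a curve in $M$ of degree $2hc$ that passes through a
very stable bundle.
\end{proposition}

\begin{proof}
The extension of $\sO(1)$ by $\sO(-1)$ with class $z$ is a simple local datum for $SL_2$. It induces a simple
local datum for $G$ through the subgroup $SL_2$ attached to $\theta$. So $\sU_0^c$ is not empty.

Consider the morphism
$$\pi:\sU_0^c\to\sM\times\Sym^cC$$
that records $E_\infty$ and the jumps $x_1,\dots,x_c$. Since the general splitting is $0$, the sheaf
$R^1p_*\ad\sE(-1)$ is torsion. Therefore $H^2(S,\ad\sE(-C_t-\sum F_{x_i}))=0$, and the restriction
$$H^1(S,\ad\sE)\to H^1(C_t,\ad E_t)\oplus\bigoplus_iH^1(F_{x_i},\ad\sE)$$
is surjective for every $t$. The space $H^1(F_{x_i},\ad\sE)$ is the normal line to $\Theta$, and by
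transversality it measures the displacement of $x_i$. So $\pi$ is smooth, and each component of $\sU_0^c$ has
dense open image. The fibres of $\pi$ are connected, by Lemma \ref{local}. Since $\sU_0^c$ is smooth, it is
irreducible.

The same surjectivity shows that $\sU_0^c\times\PP^1\to\sM$ is smooth. So (A) and (B) apply as before.

It remains to find the degree. We have $p_*\ad\sE(-1)=0$, so by Riemann--Roch $c_2(\ad\sE)$ is the length of
$R^1p_*\ad\sE(-1)$. The length at a simple jump is the order of vanishing along $\Theta$ of the determinant of
$R\Gamma(\PP^1,\ad(-1))$, and depends only on $G$.

To compute it, glue the $SL_2$-datum above into the trivial bundle at one point. This gives a vector bundle
$\mathcal V$ of rank two for which $R^1p_*\mathcal V(-1)$ has length $1$, so $c_2(\mathcal V)=1$. The adjoint
bundle of the induced $G$-bundle is the sum of $\Sym^2\mathcal V$, of $2h-4$ copies of $\mathcal V$ and of a
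trivial bundle. Its second Chern class is $4+(2h-4)=2h$.
\end{proof}

Let $H(c)$ be the resulting component. A bundle in $\sU_0$ without jumps gives a constant map. So, by Lemma
\ref{jumps}, the $H(c)$ are all the covering components whose general splitting is $0$.

\section{Curves with unbalanced splitting}

We begin with an inequality for very stable bundles. Let $E$ be a bundle on $C$ with a reduction to a proper
standard parabolic subgroup $P$. A $P$-stable subspace $\fv$ of $\fg$ defines a subbundle $\fv_E$ of $\ad E$.

The average of a root $\beta$ over the Weyl group $W_L$ of $L$ is a rational character of $P$. Let $-s(\beta)$
be its degree on the reduction. The function $s$ is linear and $W_L$-invariant, and it vanishes on the roots of
$L$. For $P$-stable $\fv\subset\fu$, with set of roots $\Phi(\fv)$, Riemann--Roch gives
\begin{equation}\label{rr}
-\chi(C,\fv_E\otimes K)=\sum_{\beta\in\Phi(\fv)}\big(s(\beta)-(g-1)\big).
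\end{equation}
If $E$ is very stable then $H^0(C,\fv_E\otimes K)=0$, so this number is non-negative.

\begin{lemma}\label{ideals}
If $E$ is very stable then $s(\theta)\ge g-1$. Equality implies that $P=P_\alpha$ with $\alpha$ special.
\end{lemma}

\begin{proof}
Let $\nu$ be the average of $\theta^\vee$ over $W_L$. It vanishes on the roots of $L$. It is non-negative on
$\Phi(\fu)$, because this set is $W_L$-stable and $\theta^\vee$ is dominant. So, for each real $y\ge0$, the roots with
$\pair{\beta}{\nu}>y$ are those of a $P$-stable subspace of $\fu$. Apply \eqref{rr} to these subspaces and
integrate with respect to $y$. This gives
$$\sum_{\beta\in\Phi(\fu)}\pair{\beta}{\nu}\big(s(\beta)-(g-1)\big)\ge0.$$
By $W_L$-invariance we can replace $\nu$ by $\theta^\vee$ in this sum. Since $s$ vanishes on the roots of $L$,
and each $\theta$-pair adds up to $\theta$,
$$\sum_{\beta\in\Phi(\fu)}\pair{\beta}{\theta^\vee}s(\beta)=\sum_{\beta>0}\pair{\beta}{\theta^\vee}s(\beta)=h\,s(\theta).$$
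Therefore $h\,s(\theta)\ge(g-1)\sum_{\beta\in\Phi(\fu)}\pair{\beta}{\theta^\vee}$, and Lemma \ref{pairs} completes the
proof.
\end{proof}

\begin{theorem}\label{crux}
A covering component whose general splitting is not balanced is one of the $X(\alpha,m)$.
\end{theorem}

\begin{proof}
Let $\sE$ be a general point of the component and $\lambda$ its splitting. Put $m=\pair{\theta}{\lambda}\ge2$, and
let $P$ be the parabolic subgroup with $\fp=\fg_{\ge0}$. Let $C^0\subset C$ be the open set over which the
splitting is $\lambda$. The canonical reductions on the lines $F_x$ give a reduction of $\sE$ to $P$ over
$C^0\times\PP^1$. For each $t$ this extends to a reduction of $E_t$ over all of $C$. Define vector bundles on $C$ by
$$A_j=p_*\big(\ad\sE(-j)\big).$$

We show first that
\begin{equation}\label{rigid}
\chi(C,A_2\otimes K)\ge0.
\end{equation}
By Proposition \ref{free}, $\sB_w$ is smooth at $\sE$. For general $x$, a neighbourhood of $\sE$ maps into the single
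stratum $\lambda$ under restriction to $F_x$. So the map
$$H^1(S,\ad\sE)\to H^1(F_x,\ad\sE)$$
is zero. Put $Q=R^1p_*\ad\sE$. The source of this map surjects onto $H^0(C,Q)$, and its target is the fibre of $Q$
at $x$. So every section of $Q$ is torsion. Now $Q$ is the direct sum of a torsion sheaf and a vector bundle, and by
relative duality that vector bundle is $A_2^*$. Hence $H^0(C,A_2^*)=0$. That is, $H^1(C,A_2\otimes K)=0$, which proves
\eqref{rigid}.

Next, choose $t$ such that $E_t$ is very stable. Restriction to $C_t$ gives exact sequences
$$0\to A_{j+1}\to A_j\to\ad E_t,$$
and $A_{m+1}=0$. Let $I_j$ be the image of $A_j$. It agrees with the subbundle $(\fg_{\ge j})_{E_t}$ over $C^0$, so it
is a subsheaf of finite colength in that subbundle. Then
$$0\le\chi(A_2\otimes K)=\sum_{j=2}^m\chi(I_j\otimes K)\le\sum_{j=2}^m\chi\big((\fg_{\ge j})_{E_t}\otimes K\big).$$
Every term on the right is $\le0$, because $E_t$ is very stable. So all of them vanish, and
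$I_j=(\fg_{\ge j})_{E_t}$ for $2\le j\le m$.

Take $j=m$. The roots of $\fg_m$ differ from $\theta$ by sums of roots of $L$, so \eqref{rr} gives $s(\theta)=g-1$. By
Lemma \ref{ideals}, $P=P_\alpha$ with $\alpha$ special. Thus $\lambda=m\varpi_\alpha^\vee$ and $\fg_m=\fu$. The reduction of
$E_t$ has degree $e=r_\alpha(g-1)$, which is therefore admissible, and $\deg A_m=-e$.

It remains to show that the reduction extends over $S$. Consider the natural map
$$\iota:p^*A_m(m)\to\ad\sE.$$
Over $C^0\times\PP^1$ it is the inclusion of the subbundle with fibre $\fu$. Suppose that $\iota$ drops rank at a point
of some $C_{t'}$. Then its image has saturation of degree greater than $-e$ on $C_{t'}$. So the reduction of $E_{t'}$ has degree
less than $e$, and hence at most $e-h$.

The bundles in $M$ that have a reduction to $P$ of degree at most $e-h$ form a closed subset. By \eqref{dim} its
codimension is at least $h\ge2$. By (E) our general curve avoids it. Therefore $\iota$ is the inclusion of a subbundle.

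The conjugates of $\fu$ form a closed subvariety $\hG/P$ of the Grassmannian of $\fg$, so $\iota$ defines a reduction of
$\sE$ to $P$ over all of $S$. On each $F_x$ the bundle with fibre $\fu$ is a sum of copies of $\sO(m)$. The roots of $\fu$
span the root lattice, so the $L$-bundle has splitting $\lambda$ on each $F_x$. Thus $\sE$ comes from $\sP(e,m)$, and the
component is $X(\alpha,m)$.
\end{proof}

Part (2) of Theorem \ref{main} now follows from Propositions \ref{extensions} and \ref{hecke}, Corollary \ref{minuscule} and
Theorem \ref{crux}. The components in the list are distinguished from each other by their general splitting and their
degree.

\section{Very free curves and the thin set}

We prove the remaining statements of the introduction.

\begin{proposition}\label{veryfree}
The general member of $H(c)$ is very free if $c\ge\dim M$. The general member of $R(\alpha,e)$ is very free if
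$e>r_\alpha(2g-2+g\dim\fl)$.
\end{proposition}

\begin{proof}
By Lemma \ref{dictionary}, a curve is very free exactly when $H^0(S,\ad\sE\otimes p^*K)=0$. This is an open condition, so it is
enough to find one point of $\sU_0^c$, or of $\sP(e,1)$, that satisfies it.

Consider a point of $\sU_0^c$ with $E=E_\infty$ regularly stable. A section of $\ad\sE\otimes p^*K$ is determined by its restriction
$\phi\in H^0(C,\ad E\otimes K)$, and this space has dimension $\dim M$. At a jump $x$, the value $\phi(x)$ must lie in the proper
parabolic subalgebra defined by the splitting $\theta^\vee$ on $F_x$.

By changing the trivialization in the local datum we can replace this subalgebra by any conjugate. The intersection of all the conjugates is
zero. So we can choose the jumps and their local data in turn, in such a way that each reduces the space of possible $\phi$, until that space is
zero.

For $\sP(e,1)$, take a semistable point $\Lambda$ of $\sL_e$, and put $n=g\dim\fl$. The bundle $\fl_\Lambda$ is semistable of degree $0$, so
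$h^0(\fl_\Lambda\otimes K)\le n$. The bundle $W$ is semistable of slope greater than $2g-2+n$. So $H^0(C,W^*\otimes K(\Delta))=0$ for every
effective divisor $\Delta$ of degree at most $n$.

The algebra $\fl$ acts faithfully on $\fu$. So there are distinct points $x_1,\dots,x_n$, with sum $\Delta$, and vectors $u_i$ in the fibre of
$W^*(\Delta)$ at $x_i$, such that no non-zero $\phi\in H^0(\fl_\Lambda\otimes K)$ annihilates all the $u_i$. Let $\epsilon\in H^1(C,W^*)$ be the coboundary
of $(u_i)$. The vanishing just noted makes the coboundary map for $W^*\otimes K(\Delta)$ injective. Hence
$$H^0(C,\fl_\Lambda\otimes K)\to H^1(C,W^*\otimes K),\qquad\phi\mapsto\phi\cdot\epsilon,$$
is injective.

Choose a point $\sE$ of $\sP(e,1)$ over $\Lambda$ whose extension class on $C_0$ is $\epsilon$. A section of $\ad\sE\otimes p^*K$ has zero image in
$p^*(W\otimes K)(-1)$. Its image $\phi$ in $p^*(\fl_\Lambda\otimes K)$ satisfies $\phi\cdot\epsilon=0$, and so vanishes. It is then a section of
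$p^*(W^*\otimes K)(1)$, and therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(4)}]
The morphism $\pi$ in the proof of Proposition \ref{hecke} induces a dominant rational map $H(c)\dashrightarrow M\times\Sym^cC$. Its general fibre is
irreducible and, by Lemma \ref{local}, rationally connected. The variety $M$ and the fibres of $\Sym^cC\to\Pic^c(C)$ are also rationally connected. By
[GHS], so is the general fibre of $H(c)$ over its image in $\Pic^c(C)$. That image contains no rational curves, so it is the maximal rationally connected
quotient.

The class $\psi$ defines a smooth surjection from $\sP(e,m)$ to a component of $\Pic(C)$. Take two points in the same fibre. By Lemma \ref{join} their
$L$-bundles lie in a family over $\mathbb A^1$ with constant $\psi$. Since $H^1$ on $C$ commutes with base change and $\mathbb A^1$ is affine, their two
extension classes are the restrictions of a class defined over the whole family. So the fibres of $\psi$ are irreducible and rationally connected.

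The $P$-bundle is recovered from the $\hG$-bundle as its canonical reduction along the lines $F_x$. So the same conclusion holds for $R(\alpha,e)$ and
$X(\alpha,m)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{manin}]
Suppose that $e=r_\alpha(g-1)$ is $\alpha$-admissible. Then $Y_\alpha$ is the coarse space of an open substack of $\Bun^e_{P_\alpha}$, which is not empty
by Proposition \ref{nonspecial}. So $Y_\alpha$ is irreducible, and it is \'etale over $M$ by \eqref{dim}. It dominates a component of $\Pic(C)$, by means of
$\psi$. Since $M$ is rationally connected, $Y_\alpha\to M$ is not birational.

The general member of $X(\alpha,m)$ lifts to $Y_\alpha$ by construction. The members of a component that is not covering lie in the wobbly locus. So all of these are
exceptional.

Now consider the pairs of points of $M$ that have lifts to $Y_\alpha$ with the same value of $\psi$. They form a subset of $M\times M$ of codimension at least $g$. If a
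rational curve lifts to $Y_\alpha$, then $\psi$ is constant on the lift, so every pair of points of the curve lies in the closure of this subset. On the other hand, the
deformations of a very free curve pass through two general points. By Proposition \ref{veryfree}, the general members of $H(c)$ and $R(\alpha,e)$ are therefore not
exceptional when the degree is large.

Finally, the types of $H(c)$ and of the various $R(\alpha,e)$ are the classes of the balanced coweights. There is one of these for each element of the coweight lattice modulo
the coroot lattice, and this quotient has the same order as $Z(G)$. If $\xi$ is trivial then the admissible integers are the multiples of $h$. So for each type the large
degrees that occur are exactly the multiples of $2h$.
\end{proof}

\end{document}
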